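\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{tikz}
\usetikzlibrary{arrows.meta,positioning}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\title[Four conjectures on Ohno sums]{Four conjectures on Ohno sums from a family of identities for truncated sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

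\begin{abstract}
Hirose, Murahara, Onozuka and Sato conjectured five families of linear relations among Ohno sums of multiple zeta values, one of which was later proved by Murahara.
We prove the other four.
They follow from an exact identity for truncated sums, indexed by a pair of indices, whose limit contains both Hoffman's relation and the cyclic sum formula.
We also obtain a family of relations with arbitrarily many parameters that contains three of the five conjectures.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
The duality and the sum formula for multiple zeta values have the following common generalization. The notation is recalled in Section~\ref{sec:main}.
\begin{theorem}[Ohno's relation \cite{Ohno}]\label{thm:ohno}
For an admissible index $\bk=(k_1,\dots,k_r)$, define its \emph{Ohno sum} by
\[
\cO(\bk)\coloneqq\sum_{e_1,\dots,e_r\geq0}\zeta(k_1+e_1,\dots,k_r+e_r)X^{e_1+\cdots+e_r}\in\RR[[X]].
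\]
Then $\cO(\bk)=\cO(\bk^{\dagger})$, where $\bk^{\dagger}$ is the dual index of $\bk$.
\end{theorem}
A $\QQ$-linear relation among Ohno sums amounts to infinitely many relations among multiple zeta values, one for each power of $X$.
One might therefore expect Theorem~\ref{thm:ohno} to give all of them.
Hirose, Murahara, Onozuka and Sato \cite{HMOS} found that it does not. For instance,
\begin{equation}\label{eq:six}
\cO(1,2,3)+\cO(1,3,2)+\cO(3,1,2)=\cO(2,4)+3\cO(3,3).
\end{equation}
They proved two infinite families of such relations and conjectured five more.
Murahara \cite{Murahara} proved one of the five, and the purpose of this paper is to prove the remaining four.

We first allow the coefficients of a relation to be polynomials of degree one in $X$.
Relations of this kind are plentiful, and they come from identities for finite sums (Theorem~\ref{thm:main}).
We then combine them so that $X$ survives only in an overall factor, which can be cancelled.
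The problem of describing \emph{all} relations among Ohno sums, also raised in \cite{HMOS}, is not solved here.

\section{Main result}\label{sec:main}
An \emph{index} is a finite, possibly empty, sequence $\bk=(k_1,\dots,k_r)$ of positive integers.
It is \emph{admissible} if it is empty or $k_r\geq2$, and then $\zeta(\bk)\coloneqq\sum_{0<n_1<\cdots<n_r}n_1^{-k_1}\cdots n_r^{-k_r}$.
Commas denote concatenation, extended multilinearly to formal linear combinations of indices, and $\{\bu\}^m$ is the concatenation of $m$ copies of $\bu$.
Duals of admissible indices are determined by
\[
(\{1\}^{a-1},b+1)^{\dagger}=(\{1\}^{b-1},a+1)\quad(a,b\geq1),\qquad(\bk,\bl)^{\dagger}=(\bl^{\dagger},\bk^{\dagger}).
\]
We write $\bk_{<i}$, $\bk_{\leq i}$ and $\bk_{>i}$ for the parts of $\bk$ formed by the $k_j$ with $j<i$, $j\leq i$ and $j>i$, and we put
\[
s\sh\bk\coloneqq\sum_{i=0}^r(\bk_{\leq i},s,\bk_{>i}).
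\]

Theorem~\ref{thm:ohno} has been reproved in several ways, for example in \cite{OkudaUeno} (difference equations), \cite{Kawashima} (Newton series) and \cite{SekiYamamoto} (connected sums).
The two further families proved in \cite{HMOS} are the double Ohno relation and the case $m=0$ of
\begin{equation}\label{eq:fifth}
F\bigl(s;(t+1)\sh\{2\}^m\bigr)=F\bigl(t;(s+1)\sh\{2\}^m\bigr)\qquad(s,t\geq2,\ m\geq0),
\end{equation}
where $F(s;\bk)\coloneqq\cO(s\sh\bk)-\cO(s\sh\bk^{\dagger})$ is extended linearly in $\bk$.
The general case of \eqref{eq:fifth} is \cite[Conjecture~4.5]{HMOS}, the one settled in \cite{Murahara}.
The other four conjectures are as follows.

\begin{theorem}[{\cite[Conjectures~4.1 and~4.2]{HMOS}}]\label{thm:A}
For $s\geq2$ and $m,n\geq0$, we have
\begin{multline}\label{eq:C1}
\cO\bigl(s\sh(\{2\}^m,1,\{2\}^{n+1})\bigr)-\cO\bigl(s\sh(\{2\}^n,3,\{2\}^m)\bigr)\\
=\sum_{\substack{a+b=s+3\\a\geq2,\,b\geq3}}\Biggl(\sum_{\substack{i+j=m\\i,j\geq0}}\cO(\{2\}^i,a,\{2\}^n,b,\{2\}^j)\\
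-\sum_{\substack{i+j=m-1\\i,j\geq0}}\cO(\{2\}^i,a,\{2\}^{n+1},b,\{2\}^j)\Biggr).
\end{multline}
For $s\geq3$ and $n\geq0$, we have
\begin{equation}\label{eq:C2}
\begin{split}
\cO(s\sh\{3\}^n)&=\sum_{\substack{i+j+k=n,\ i,j,k\geq0\\a_0+\cdots+a_j=s+3j\\a_0,\dots,a_{j-1}\geq2,\ a_j\geq3}}(-1)^j\cO(\{1,2\}^i,a_0,\dots,a_j,\{1,2\}^k)\\
&\quad+\sum_{\substack{i+j+k=n-1,\ i,j,k\geq0\\a_0+\cdots+a_j=s+3j\\a_0,\dots,a_j\geq2}}(-1)^j\cO(\{1,2\}^i,1,a_0,\dots,a_j,2,\{1,2\}^k).
\end{split}
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Conjectures~4.3 and~4.4]{HMOS}}]\label{thm:B}
For $s\geq2$, we have
\begin{multline}\label{eq:C3}
\cO\bigl(s\sh(1,1,3)\bigr)-\cO\bigl(s\sh(1,4)\bigr)\\
=-\sum_{\substack{a+b=s+3\\a\geq1,\,b\geq3}}\cO(a,b,2)+\sum_{\substack{a+b=s+4\\a\geq2,\,b\geq3}}\cO(a,1,b)+\sum_{\substack{a+b=s+2\\a,b\geq2}}\cO(a,b,3)
\end{multline}
and
\begin{equation}\label{eq:C4}
\begin{split}
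&\cO\bigl(s\sh(4,2)\bigr)-\cO\bigl(s\sh(2,1,1,2)\bigr)\\
&=\sum_{\substack{a+b=s+2\\a,b\geq1}}\cO(a,b,2,2)-\sum_{\substack{a+b=s+2\\a,b\geq2}}\cO(a,2,b,2)-\sum_{\substack{a+b=s+3\\a,b\geq2}}\cO(2,a,1,b)\\
&\quad-\sum_{\substack{a+b=s+3\\a\geq2,\,b\geq3}}\cO(a,b,1,2)+\sum_{\substack{a+b=s+3\\a\geq3,\,b\geq2}}\cO(a,1,2,b)-\sum_{\substack{a+b=s+4\\a\geq2,\,b\geq3}}\cO(a,b,2)\\
&\quad+\cO(3,2,s+1)-\cO(s+1,2,3).
\end{split}
\end{equation}
\end{theorem}

Although \eqref{eq:fifth}, \eqref{eq:C1} and \eqref{eq:C2} look quite different, up to Ohno's relation they all belong to the following family.

\begin{theorem}\label{thm:family}
Let $d\geq2$ and let $\gamma,t_1,\dots,t_d$ be indeterminates. Define two combinations of indices of length one by
\[
\sa\coloneqq\gamma\cdot(2)+\sum_{k=2}^dt_k\bigl((k)-t_1\cdot(k+1)\bigr),\qquad\sfb\coloneqq\sum_{k=1}^dt_k\cdot(k),
\]
and put $U\coloneqq\sum_{r\geq0}\{\sa\}^r$ and $V\coloneqq\sum_{r\geq0}\{\sfb\}^r$. Then
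\[
\sum_{s\geq3}t_1^{s-3}\cO(U,s,U)=\cO(U,1,V,2,U)-\sum_{k=2}^dt_k\sum_{i=2}^k\cO(U,i,V,k+3-i,U).
\]
\end{theorem}
Every monomial in the parameters thus gives a relation among Ohno sums with integer coefficients. The monomial $t_3$ gives \eqref{eq:six}.

We now state the finite identity behind these theorems.
For a finite set $A$ of positive integers, put
\[
\cO_A(\bk)\coloneqq\sum_{\substack{n_1<\cdots<n_r\\n_1,\dots,n_r\in A}}\prod_{i=1}^r\frac{n_i^{1-k_i}}{n_i-X}\in\QQ[[X]],
\]
with $\cO_A(\varnothing)=\cO(\varnothing)=1$. We extend $\cO_A$ and $\cO$ by $\QQ[X]$-linearity.
Intervals such as $[n,N)$ are intervals of integers.
For admissible $\bk$, the series $\cO_{[1,N)}(\bk)$ tends coefficientwise to $\cO(\bk)$ as $N\to\infty$.

For integers $k\geq1$, $l\geq0$ and an index $\bu$, put
\[
B_{k,l}(\bu)\coloneqq\begin{cases}\displaystyle\sum_{l<i<k}(i,\bu,k+l+1-i)&\text{if }k>l,\\[4mm]\displaystyle-\sum_{k\leq i\leq l}(i,\bu,k+l+1-i)&\text{if }k\leq l,\end{cases}
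\]
and $B_k(\bu)\coloneqq B_{k,0}(\bu)-XB_{k,1}(\bu)$. All indices occurring here are admissible.
For a non-empty index $\bl=(l_1,\dots,l_q)$, let $\bl^{(j)}\coloneqq(\bl_{>j},\bl_{<j})$. We define
\begin{align*}
H(\bk)&\coloneqq\sum_{i=1}^r\bigl(\bk_{<i},\,B_{k_i}(\varnothing)-(k_i+1),\,\bk_{>i}\bigr),\\
C(\bl)&\coloneqq\sum_{j=1}^q\bigl(B_{l_j}(\bl^{(j)})-(\bl^{(j)},l_j+1)\bigr),\\
R(\bk\mid\bl)&\coloneqq\sum_{i=1}^r\sum_{j=1}^q\bigl(\bk_{<i},\,B_{k_i}(\bl^{(j)},l_j)+B_{k_i,l_j}(\bl^{(j)}),\,\bk_{>i}\bigr)-\sum_{i=0}^r\bigl(\bk_{\leq i},C(\bl),\bk_{>i}\bigr).
\end{align*}
For example, $H(3)=(1,3)+(2,2)-(4)-X\cdot(2,3)$, and $R(\varnothing\mid\bl)=-C(\bl)$.

\begin{theorem}[Identities for truncated sums]\label{thm:main}
For every positive integer $N$, every index $\bk$ and every non-empty index $\bl=(l_1,\dots,l_q)$, we have
\begin{align}
\cO_{[1,N)}\bigl(H(\bk)\bigr)&=\sum_{n=1}^{N-1}\frac{\cO_{[1,n)}(\bk)-\cO_{[1,N)}(\bk)}{N-n},\label{eq:mainH}\\
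\cO_{[1,N)}\bigl(R(\bk\mid\bl)\bigr)&=\sum_{n=1}^{N-1}\frac{\cO_{[1,n)}(\bk)}{N-n}\sum_{j=1}^q\cO_{[n,N)}(\bl^{(j)},l_j).\label{eq:mainR}
\end{align}
\end{theorem}

Several cases with $X=0$ are known.
As $N\to\infty$, \eqref{eq:mainH} becomes Hoffman's relation \cite{Hoffman}, and \eqref{eq:mainR} with $\bk=\varnothing$ becomes the cyclic sum formula of Hoffman and Ohno \cite{HoffmanOhno}.
For finite $N$, the case $\bk=(2)$ of \eqref{eq:mainH} is \cite[(3.1)]{BorweinBradley}.
The case $\bk=\varnothing$, $\bl=\{1\}^q$ of \eqref{eq:mainR} reads
\begin{equation}\label{eq:MSW}
\sum_{0<m_1<\cdots<m_q<N}\frac1{m_1\cdots m_{q-1}m_q^2}=\sum_{0<n\leq m_1<\cdots<m_q<N}\frac1{(N-n)m_1\cdots m_q}.
\end{equation}
After reflecting the variables on the right, this is the formula of Maesaka, Seki and Watanabe \cite[Theorem~1.3]{MSW} for the index $(\{1\}^{q-1},2)$.
The logical structure of the paper is as follows.

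\begin{center}
\begin{tikzpicture}[node distance=8mm and 11mm,
 box/.style={rectangle,draw,minimum height=2.2em,font=\small},
 arr/.style={-{Latex[length=2mm]},shorten >=2pt,shorten <=2pt}]
\node[box] (m) {Theorem~\ref{thm:main}};
\node[box,right=17mm of m] (p) {Proposition~\ref{prop:limit}};
\node[box,right=of p] (f) {Theorem~\ref{thm:family}};
\node[box,right=of f] (a) {Theorem~\ref{thm:A}};
\node[box,below=of f] (b) {Theorem~\ref{thm:B}};
\draw[arr] (m)--node[above,font=\scriptsize]{$N\to\infty$}(p);
\draw[arr] (p)--(f);
\draw[arr] (f)--(a);
\draw[arr] (p)--(b);
\draw[arr] (a)--(b);
\end{tikzpicture}
\end{center}

Section~\ref{sec:limit} takes the limit in Theorem~\ref{thm:main}.
Section~\ref{sec:A} derives Theorems~\ref{thm:family} and~\ref{thm:A}, and Section~\ref{sec:B} derives Theorem~\ref{thm:B}.
The proof of Theorem~\ref{thm:main}, which is independent of these sections, is given in Section~\ref{sec:proof}.

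\section{Deriving relations of degree one in $X$}\label{sec:limit}
\begin{proposition}\label{prop:limit}
Let $\bk$ be admissible and let $\bl$ have length $q\geq1$. Then $\cO(H(\bk))=0$ and
\[
\cO\bigl(R(\bk\mid\bl)\bigr)=\begin{cases}q\zeta(q+1)\cO(\bk)&\text{if }\bl=\{1\}^q,\\0&\text{otherwise.}\end{cases}
\]
In particular, $\cO(C(\bl))=0$ unless $\bl=\{1\}^q$.
\end{proposition}
\begin{proof}[Proof using Theorem~\ref{thm:main}]
Only admissible indices occur in $H(\bk)$ and $R(\bk\mid\bl)$, so it suffices to find the limits of the right-hand sides of \eqref{eq:mainH} and \eqref{eq:mainR}.
We estimate them in the manner of \cite[Lemma~2.1]{MSW}.
Call a power series depending on $0<n<N$ \emph{small} if each of its coefficients is $O((\log N)^c/n)$ for some $c$, uniformly in $n$ and $N$.
Since
\[
\sum_{n=1}^{N-1}\frac1{n(N-n)}=\frac2N\sum_{n=1}^{N-1}\frac1n,
\]
a small series, divided by $N-n$ and summed over $n$, tends to zero coefficientwise.

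As $\bk$ is admissible, $\cO_{[1,n)}(\bk)-\cO(\bk)$ and $\cO_{[1,N)}(\bk)-\cO(\bk)$ are small. This gives $\cO(H(\bk))=0$.

Each coefficient of $\cO_{[n,N)}(\bl^{(j)},l_j)$ is a finite sum of terms
\[
\sum_{n\leq m_1<\cdots<m_q<N}m_1^{-h_1}\cdots m_q^{-h_q}\qquad(h_1,\dots,h_q\geq1).
\]
Such a term is $O((\log N)^q)$, so in \eqref{eq:mainR} we may replace $\cO_{[1,n)}(\bk)$ by $\cO(\bk)$ without changing the limit.
The term is small if some $h_i\geq2$.
The only remaining term is the constant coefficient in the case $\bl=\{1\}^q$.
By \eqref{eq:MSW} and duality, its contribution tends to $q\zeta(\{1\}^{q-1},2)\cO(\bk)=q\zeta(q+1)\cO(\bk)$.
\end{proof}

\section{Deriving the first two conjectures}\label{sec:A}
We identify an entry $k\geq0$ with the function $n\mapsto n^{1-k}$, and linear combinations of entries with the corresponding functions.
Thus $e(n)\coloneqq n-X$ is the combination $(0)-X\cdot(1)$, and raising the entries of $f$ by one gives $f^+(n)\coloneqq f(n)/n$.
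For two such functions, put
\begin{equation}\label{eq:bracket}
\langle f,g\rangle(n,m)\coloneqq\frac{nf(n)g(m)-mf(m)g(n)}{m(m-n)}.
\end{equation}
For $K(n,m)=\sum c_{ij}n^{1-i}m^{1-j}$, write $K[\bu]\coloneqq\sum c_{ij}\cdot(i,\bu,j)$.
Summing a finite geometric series shows that
\begin{equation}\label{eq:Bkernel}
B_{k,l}(\bu)=\langle k,l\rangle[\bu],\qquad B_k(\bu)=\langle k,e\rangle[\bu].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:family} using Proposition~\ref{prop:limit}]
We work in the integral domain $\RR[[X,\gamma,t_1,\dots,t_d]]$.
Extending $H$ and $R$ multilinearly, we find from their definitions that
\[
H(U)+\sum_{q\geq1}\frac1qR(U\mid\{\sfb\}^q)=(U,\Xi,U),
\]
where
\[
\Xi\coloneqq\bigl(\langle\sa,e\rangle+\langle\sa,\sfb\rangle-\langle\sfb,e\rangle\bigr)[V]+(V,\sfb^+)-\sa^+.
\]
The entry $1$ does not occur in $\sa$, so Proposition~\ref{prop:limit} applies and gives
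\begin{equation}\label{eq:Xi}
\cO(U,\Xi,U)=\cO(U)\sum_{q\geq1}\zeta(q+1)t_1^q.
\end{equation}
Since $\langle\sfb,\sfb\rangle=-\sfb(n)\sfb(m)/m$, we have $(V,\sfb^+)=\sfb^+-\langle\sfb,\sfb\rangle[V]$, and therefore
\[
\Xi=\langle\sa-\sfb,e+\sfb\rangle[V]-(\sa-\sfb)^+.
\]

By definition, $\sa(n)=\gamma/n+(1-t_1/n)(\sfb(n)-t_1)$. With $\lambda\coloneqq\gamma+t_1^2-t_1X$, this can be written in either of the forms
\[
n(\sa-\sfb)(n)=\lambda-t_1(e+\sfb)(n),\qquad(n-t_1)(\sa-\sfb)(n)=\lambda-t_1(e+\sa)(n).
\]
The first form gives $\langle\sa-\sfb,e+\sfb\rangle=\lambda K$, where
\[
K(n,m)\coloneqq\frac{(e+\sfb)(m)-(e+\sfb)(n)}{m(m-n)},
\]
so that
\[
K[V]=(1,V,2)-\sum_{k=2}^dt_k\sum_{i=2}^k(i,V,k+3-i).
\]
The second form gives $(\sa-\sfb)^+=\lambda\sigma-t_1\tau$, where
\[
\sigma(n)\coloneqq\frac1{n(n-t_1)}=\sum_{s\geq3}t_1^{s-3}n^{1-s},\qquad\tau(n)\coloneqq\sigma(n)(e+\sa)(n).
\]
Now $\cO(U)=\prod_{n\geq1}(1+\sa(n)/e(n))$, and hence
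\[
t_1\cO(U,\tau,U)=t_1\sum_{n\geq1}\frac{\tau(n)}{e(n)}\prod_{m\neq n}\Bigl(1+\frac{\sa(m)}{e(m)}\Bigr)=\cO(U)\sum_{n\geq1}t_1\sigma(n).
\]
This equals the right-hand side of \eqref{eq:Xi}.
Consequently $\lambda\cdot\cO(U,K[V]-\sigma,U)=0$, and cancelling $\lambda$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} using Theorem~\ref{thm:family}]
Put $T_\alpha\coloneqq\sum_{r\geq0}\alpha^r\{2\}^r$.
Take $d\geq s$, differentiate the identity of Theorem~\ref{thm:family} with respect to $t_s$, and then set $\gamma=\alpha-\beta$, $t_2=\beta$ and $t_k=0$ for $k\neq2$.
At this point $U=T_\alpha$ and $V=T_\beta$, and their derivatives are $s\sh U$ and $s\sh V$.
Using $(3)+\beta\cdot(2,T_\beta,3)=(T_\beta,3)$, we obtain
\begin{equation}\label{eq:M}
\cO\bigl(s\sh(T_\alpha,1,M,2,T_\alpha)\bigr)-\cO\bigl(s\sh(T_\alpha,M,3,T_\alpha)\bigr)=\sum_{\substack{a+b=s+3\\a\geq2,\,b\geq3}}\cO(T_\alpha,a,M,b,T_\alpha)
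\end{equation}
for $M=T_\beta$.
Comparing powers of $\beta$, we see that \eqref{eq:M} holds for every $M=\{2\}^n$, and hence for $M=\{2\}^n-\alpha\{2\}^{n+1}$.
For this last choice, $(M,2,T_\alpha)=\{2\}^{n+1}$ and $(T_\alpha,M)=\{2\}^n$.
The coefficient of $\alpha^m$ in \eqref{eq:M} is then \eqref{eq:C1}.

Next take $d=2$, $t_1=z$, $t_2=-w$ and $\gamma=w$. Then $\sa=zw\cdot(3)$ and $\sfb=z\cdot(1)-w\cdot(2)$, and Theorem~\ref{thm:family} becomes
\[
\sum_{s\geq3}z^{s-3}\cO(U,s,U)=\cO(U,1,V,2,U)+w\,\cO(U,2,V,3,U).
\]
The coefficient of $z^{s-3+n}w^n$ on the left is $\cO(s\sh\{3\}^n)$.
Write the indices occurring in $V$ as $\bu=(\{1\}^{c_0},2,\{1\}^{c_1},\dots,2,\{1\}^{c_j})$. The same coefficient on the right is
\[
\sum_{\substack{i+j+k=n\\c_0+\cdots+c_j=s+j-3}}(-1)^j\cO(\{3\}^k,1,\bu,2,\{3\}^i)+\sum_{\substack{i+j+k=n-1\\c_0+\cdots+c_j=s+j-2}}(-1)^j\cO(\{3\}^k,2,\bu,3,\{3\}^i),
\]
where all summation variables are non-negative. We have $(3)^{\dagger}=(1,2)$ and
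\[
(1,\bu,2)^{\dagger}=(c_j+2,\dots,c_1+2,c_0+3),\qquad(2,\bu,3)^{\dagger}=(1,c_j+2,\dots,c_0+2,2).
\]
Applying Theorem~\ref{thm:ohno} to each term gives the right-hand side of \eqref{eq:C2}.
\end{proof}

\begin{remark}
Murahara's theorem \eqref{eq:fifth} follows in the same way. By symmetry we may assume $s\geq3$.
Differentiate Theorem~\ref{thm:family} with respect to $t_k$, where $k\geq2$, set $t_2=\cdots=t_d=0$, and take the coefficient of $t_1^{s-2}$. With $T=T_\gamma$, this gives
\begin{multline*}
\cO\bigl(k\sh(T,s+1,T)\bigr)-\cO\bigl(s\sh(T,k+1,T)\bigr)=\cO\bigl(k\sh(T,\{1\}^{s-1},2,T)\bigr)\\
-\cO(T,k+1,T,\{1\}^{s-2},2,T)-\cO(T,\{1\}^{s-2},2,T,k+1,T)\\
-\sum_{i=2}^k\cO(T,i,\{1\}^{s-2},k+3-i,T).
\end{multline*}
By Theorem~\ref{thm:ohno}, the last two lines add up to $-\cO(s\sh(T,\{1\}^{k-1},2,T))$. The coefficient of $\gamma^m$ is thus \eqref{eq:fifth} with $t=k$.
\end{remark}

\section{Deriving the last two conjectures}\label{sec:B}
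As in \cite[\S3]{HMOS}, we use the harmonic product with a single zeta value.
Let $z$ be an indeterminate. For $j\geq1$, put
\[
\hat\jmath\coloneqq\sum_{i\geq0}z^i\cdot(j+i),\qquad D_j\bk\coloneqq\sum_{i=1}^r(\bk_{<i},k_i+j,\bk_{>i}),\qquad\widehat D_j\coloneqq\sum_{i\geq0}z^iD_{j+i}.
\]
For instance, $z\cdot\hat3=\hat2-(2)$ and $z\cdot\hat4=\hat3-(3)$. All operations are applied coefficientwise in $z$.
Since $n^{-j}=(n^{1-j}-Xn^{-j})/(n-X)$, multiplying the series gives
\begin{equation}\label{eq:harmonic}
\zeta(j)\cO(\bk)=\cO\bigl(j\sh\bk+D_j\bk-X\cdot(j+1)\sh\bk\bigr)
\end{equation}
for $j\geq2$ and admissible $\bk$.

Let $P$ be a power series in $z$ whose coefficients are combinations of admissible indices, of degree at most one in $X$. We write it as
\[
P=\overline P-(X-z)W(P),
\]
where $\overline P$ and $W(P)$ do not involve $X$. Thus $\overline P$ is obtained from $P$ by putting $X=z$.

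\begin{lemma}\label{lem:cancel}
Let $v$ be a $\QQ$-linear combination of admissible indices with $\cO(v)=0$.
If $\cO(P)=0$ and $\cO(\overline P)=\cO(\widehat D_1v)$, then $\cO(\hat2\sh v)=\cO(W(P))$.
\end{lemma}
\begin{proof}
By \eqref{eq:harmonic},
\begin{equation}\label{eq:step}
X\cO((j+1)\sh v)=\cO(j\sh v)+\cO(D_jv)\qquad(j\geq2).
\end{equation}
Multiplying by $X^{j-1}$ and summing over $j$, we get $X\cO(2\sh v)=-\sum_{j\geq2}X^{j-1}\cO(D_jv)$.
On the other hand, $0=\frac{d}{dX}\cO(v)=\sum_{j\geq1}X^{j-1}\cO(D_jv)$. Hence $X\cO(2\sh v)=\cO(D_1v)$.
Adding $z^{j-1}$ times \eqref{eq:step} to this for all $j\geq2$, we obtain
\[
(X-z)\cO(\hat2\sh v)=\cO(\widehat D_1v)=\cO(\overline P)=(X-z)\cO(W(P)).
\]
We may cancel $X-z$ in $\RR[[X,z]]$.
\end{proof}

The following values come directly from the definition of $B_k$. For the last three rows of the last column, use $B_{k+1,0}(\bu)-B_{k,1}(\bu)=(1,\bu,k+1)+(k,\bu,2)$ for $k\geq2$.
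\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
k&W(B_k(\bu))=B_{k,1}(\bu)&\overline{B_k(\bu)}\\\hline
1&-(1,\bu,2)&z(1,\bu,2)\\
2&0&(1,\bu,2)\\
3&(2,\bu,3)&(1,\bu,3)+(2,\bu,2)-z(2,\bu,3)\\
\hat2&z(\hat2,\bu,\hat3)&(1,\bu,\hat2)+z(\hat2,\bu,2)\\
\hat3&(\hat2,\bu,\hat3)&(1,\bu,\hat3)+(\hat2,\bu,2)\\
\hat4&(\hat2,\bu,\hat4)+(\hat3,\bu,3)&(1,\bu,\hat4)+(2,\bu,3)+(\hat3,\bu,2)
\end{array}
\]
We shall also need $B_{2,2}(\varnothing)=-(2,3)$ and
\[
B_{\hat2,2}(\varnothing)=z^2(\hat3,\hat4)-(2,3)=(\hat2,\hat3)-(\hat2,3)-(2,\hat3).
\]

\begin{proof}[Proof of \eqref{eq:C3}]
Let $v\coloneqq(1,1,3)-(1,4)$ and
\[
P\coloneqq C(\hat4,1)+H(\hat2,3)-H(\hat3,2).
\]
Then $\cO(v)=0$ by Theorem~\ref{thm:ohno}, and $\cO(P)=0$ by Proposition~\ref{prop:limit}. The table gives
\begin{align*}
\overline{C(\hat4,1)}&=(1,1,\hat4)+(2,1,3)+(\hat3,1,2)+z(1,\hat4,2)-(1,\hat5)-(\hat4,2),\\
\overline{H(\hat2,3)}&=(1,\hat2,3)+(\hat2,1,3)+(\hat2,2,2)-(\hat3,3)-(\hat2,4),\\
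\overline{H(\hat3,2)}&=(1,\hat3,2)+(\hat2,2,2)+(\hat3,1,2)-(\hat4,2)-(\hat3,3).
\end{align*}
Therefore $\overline P=\widehat D_1v+(2,1,3)-(1,3,2)$. The last two indices are dual, so Lemma~\ref{lem:cancel} applies. Again by the table,
\[
W(P)=-(1,\hat4,2)-(\hat2,\hat3,2)+(\hat2,1,\hat4)+(\hat3,1,3)+(\hat2,\hat2,3).
\]
The coefficient of $z^{s-2}$ in $\cO(\hat2\sh v)=\cO(W(P))$ is \eqref{eq:C3}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:C4}]
Let
\[
v\coloneqq(4,2)-(2,1,1,2),\qquad v_1\coloneqq(1,2,2)-(2,3),\qquad v_2\coloneqq(2,1,2)-(3,2).
\]
Each is a difference of dual indices. Put $P\coloneqq P_1+\cdots+P_7$, where
\begin{gather*}
P_1\coloneqq2\sh(2,\hat3)+D_2(2,\hat3)-X\cdot3\sh(2,\hat3)-R(2,\hat3\mid1),\\
P_2\coloneqq C(\hat3,1,2),\qquad P_3\coloneqq-R(\hat2,2\mid2),\qquad P_4\coloneqq H(\hat2,2,2),\\
P_5\coloneqq-H(\hat3,1,2),\qquad P_6\coloneqq-H(\hat4,2),\qquad P_7\coloneqq\hat2\sh v_1+\widehat D_2v_1-X\cdot\hat3\sh v_1.
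\end{gather*}
By Proposition~\ref{prop:limit} and \eqref{eq:harmonic}, we have $\cO(P_i)=0$ for all $i$. For $i=1$, the two contributions $\zeta(2)\cO(2,\hat3)$ cancel.
Note that $C(1)=X\cdot(1,2)-(2)$ and $C(2)=(1,2)-(3)$, and abbreviate
\[
E(x)\coloneqq(1,2,2,x)+(2,1,2,x)+(2,x,1,2)-(3,2,x)-(2,3,x)-(2,x,3).
\]
The table gives
\begin{align*}
\overline{P_1}&=zE(\hat3)-(1,1,2,\hat3)-(2,1,1,\hat3)-(2,\hat2,1,2)-(2,\hat2,\hat3)+(4,\hat3)+(2,\hat5),\\
\overline{P_2}&=(1,1,2,\hat3)+(\hat2,1,2,2)+z(1,2,\hat3,2)+(1,\hat3,1,2)\\
&\quad-(1,2,\hat4)-(2,\hat3,2)-(\hat3,1,3),\\
\overline{P_3}&=(\hat2,2,1,2)-z(\hat2,2,2,2)-(\hat2,\hat3,2)+(2,\hat3,2)-(3,\hat2,2),\\
\overline{P_4}&=(1,\hat2,2,2)+z(\hat2,2,2,2)+(\hat2,1,2,2)+(\hat2,2,1,2)\\
&\quad-(\hat3,2,2)-(\hat2,3,2)-(\hat2,2,3),\\
\overline{P_5}&=-(1,\hat3,1,2)-(\hat2,2,1,2)-z(\hat3,1,2,2)-(\hat3,1,1,2)\\
&\quad+(\hat4,1,2)+(\hat3,2,2)+(\hat3,1,3),\\
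\overline{P_6}&=-(1,\hat4,2)-(2,3,2)-(\hat3,2,2)-(\hat4,1,2)+(\hat5,2)+(\hat4,3),\\
\overline{P_7}&=2\sh v_1+(\hat3,2,2)+(1,\hat4,2)+(1,2,\hat4)-(\hat4,3)-(2,\hat5).
\end{align*}
Adding these and substituting $z\cdot\hat3=\hat2-(2)$, we obtain
\begin{align*}
\overline P&=\widehat D_1v+\bigl[\hat2\sh(v_1+v_2)-(2,\hat2,\hat3)-(\hat2,\hat3,2)\bigr]\\
&\quad+\bigl[(1,2,2,2)-(2,2,3)\bigr]+\bigl[(2,1,2,2)-(2,3,2)\bigr]-\bigl[(2,2,1,2)-(3,2,2)\bigr].
\end{align*}
The first bracket is annihilated by $\cO$, by the sum of the cases $(m,n)=(0,1)$ and $(1,0)$ of \eqref{eq:C1}.
The other three brackets are differences of dual indices.
Hence Lemma~\ref{lem:cancel} gives $\cO(\hat2\sh v)=\cO(W(P))$. Finally,
\begin{align*}
W(P_1)&=-(2,\hat2,1,\hat3)-E(\hat3),&W(P_2)&=(\hat2,1,2,\hat3)-(1,2,\hat3,2),\\
W(P_3)&=-z(\hat2,2,\hat3,2),&W(P_4)&=z(\hat2,\hat3,2,2),\\
W(P_5)&=(\hat3,1,2,2)-(\hat2,\hat3,1,2),&W(P_6)&=-(\hat2,\hat4,2)-(\hat3,3,2),
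\end{align*}
and $W(P_7)=\hat3\sh v_1$. Using $(\hat2,1,2,\hat3)-(2,1,2,\hat3)+(\hat3,1,2,2)=(\hat3,1,2,\hat2)$, we find
\begin{align*}
W(P)&=\bigl[(1,\hat3,2,2)+(\hat2,\hat2,2,2)+(\hat3,1,2,2)\bigr]-(\hat2,2,\hat2,2)\\
&\quad-\bigl[(2,\hat2,1,\hat3)+(2,\hat3,1,2)\bigr]-(\hat2,\hat3,1,2)+(\hat3,1,2,\hat2)\\
&\quad-\bigl[(\hat2,\hat4,2)+(\hat3,3,2)\bigr]+(3,2,\hat3)-(\hat3,2,3).
\end{align*}
The coefficients of $z^{s-2}$ in these eight groups give, in order, the eight terms on the right-hand side of \eqref{eq:C4}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We sum the rotations of $\bl$ over a subinterval of $[1,N)$, sum $\bk$ over its complement, and slide the subinterval from one end to the other.
The two ends $n$ and $m$ of the subinterval are joined by the factor $1/(m-n)$.
This factor is the one used by Hoffman and Ohno \cite{HoffmanOhno} for the cyclic sum formula; see \cite{Igarashi} for a parametrized version of their argument and \cite[\S7]{Seki} for its formulation by connected sums.

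\begin{lemma}\label{lem:telescope}
For any family $G(n,m)$, $0\leq n\leq m<N$, in a $\QQ$-vector space, we have
\begin{multline*}
\sum_{0<n<m<N}\left(\frac{nG(n,m)}{m(m-n)}-\frac{G(n-1,m-1)}{m-n}+\frac{G(n-1,m)}m\right)+\sum_{m=1}^{N-1}\frac{G(m-1,m)}m\\
=\sum_{n=1}^{N-1}\frac{G(n-1,N-1)}{N-n}.
\end{multline*}
\end{lemma}
\begin{proof}
The summand of the double sum equals
\[
\frac{G(n,m)-G(n-1,m-1)}{m-n}+\frac{G(n-1,m)-G(n,m)}m.
\]
The first fraction telescopes for fixed $d=m-n$, and the second for fixed $m$. So the double sum is
\[
\sum_{d=1}^{N-1}\frac{G(N-1-d,N-1)-G(0,d)}d+\sum_{m=1}^{N-1}\frac{G(0,m)-G(m-1,m)}m.
\]
The terms $G(0,d)/d$ and $G(0,m)/m$ cancel, and it remains to put $n=N-d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove \eqref{eq:mainR}. For a finite set $A$, let $c_A\coloneqq\sum_{j=1}^q\cO_A(\bl^{(j)},l_j)$. We apply Lemma~\ref{lem:telescope} to
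\[
G(n,m)\coloneqq\cO_{[1,N)\setminus[n+1,m]}(\bk)\cdot c_{[n+1,m]}.
\]
Its right-hand side is then the right-hand side of \eqref{eq:mainR}.

To evaluate the left-hand side, fix $0<n<m<N$ and put $I\coloneqq[n+1,m)$ and $J\coloneqq[1,N)\setminus[n,m]$. Define
\begin{align*}
p&\coloneqq\cO_J(\bk)=\sum_{i=0}^r\cO_{[1,n)}(\bk_{\leq i})\,\cO_{[m+1,N)}(\bk_{>i}),\\
f(x)&\coloneqq\sum_{i=1}^r\cO_{[1,n)}(\bk_{<i})\,x^{1-k_i}\,\cO_{[m+1,N)}(\bk_{>i}),\qquad g(x)\coloneqq\sum_{j=1}^qx^{1-l_j}\,\cO_I(\bl^{(j)}).
\end{align*}
Recall that $e(x)=x-X$. For both $x=n$ and $x=m$, we have
\[
\cO_{J\cup\{x\}}(\bk)=p+\frac{f(x)}{e(x)},\qquad c_{I\cup\{x\}}=c_I+\frac{g(x)}{e(x)}.
\]
The same function $g$ serves at both ends because $(\bl^{(j)},l_j)$ and $(l_j,\bl^{(j)})$ run through the same $q$ rotations of $\bl$.
It follows that
\begin{align*}
G(n,m)&=\Bigl(p+\frac{f(n)}{e(n)}\Bigr)\Bigl(c_I+\frac{g(m)}{e(m)}\Bigr),\\
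G(n-1,m-1)&=\Bigl(p+\frac{f(m)}{e(m)}\Bigr)\Bigl(c_I+\frac{g(n)}{e(n)}\Bigr),\\
G(n-1,m)&=p\Bigl(c_I+\frac{g(n)}{e(n)}+\frac{g(m)}{e(m)}+h\Bigr),
\end{align*}
where $h$ is the part of $c_{[n,m]}$ in which the first summation variable equals $n$ and the last equals $m$.
With the notation \eqref{eq:bracket}, the summand of the double sum in Lemma~\ref{lem:telescope} therefore equals
\begin{equation}\label{eq:summand}
\frac{c_I\langle f,e\rangle(n,m)+\langle f,g\rangle(n,m)}{e(n)e(m)}-\frac{p\,\langle g,e\rangle(n,m)}{e(n)e(m)}+\frac{ph}m.
\end{equation}

Now sum over $n<m$ and use \eqref{eq:Bkernel}.
The first term of \eqref{eq:summand} gives $\cO_{[1,N)}$ of the double sum in the definition of $R(\bk\mid\bl)$.
The second term gives
\[
-\sum_{i=0}^r\sum_{j=1}^q\cO_{[1,N)}\bigl(\bk_{\leq i},B_{l_j}(\bl^{(j)}),\bk_{>i}\bigr).
\]
If $q\geq2$, then $G(m-1,m)=0$, and the third term gives
\[
\sum_{i=0}^r\sum_{j=1}^q\cO_{[1,N)}\bigl(\bk_{\leq i},\bl^{(j)},l_j+1,\bk_{>i}\bigr).
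\]
If $q=1$, then $h=0$, and this last expression is supplied instead by $\sum_mG(m-1,m)/m$.
In both cases the total is $\cO_{[1,N)}(R(\bk\mid\bl))$, which proves \eqref{eq:mainR}.

For \eqref{eq:mainH}, repeat the argument with $c_A\coloneqq1$ for every $A$, so that $g=h=0$.
The sum of \eqref{eq:summand} is now $\sum_{i=1}^r\cO_{[1,N)}(\bk_{<i},B_{k_i}(\varnothing),\bk_{>i})$.
Moreover, $G(m-1,m)=\cO_{[1,N)\setminus\{m\}}(\bk)$, so
\[
\sum_{m=1}^{N-1}\frac{G(m-1,m)}m=\sum_{n=1}^{N-1}\frac{\cO_{[1,N)}(\bk)}{N-n}-\sum_{i=1}^r\cO_{[1,N)}(\bk_{<i},k_i+1,\bk_{>i}).
\]
Since $G(n-1,N-1)=\cO_{[1,n)}(\bk)$, Lemma~\ref{lem:telescope} gives \eqref{eq:mainH}.
\end{proof}

\end{document}
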